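\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nil}{\mathrm{nil}}
\newcommand{\wcocat}{\mathrm{wcocat}}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{Free products, weak cocategory and nilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Theriault's theorem that the weak cocategory of a
space $X$ and the homotopy nilpotency class of $\Omega X$ agree. Homotopy
decompositions are replaced by a cover with two open sets and an induction
on word length in a free product. The argument applies to all path-connected
spaces, so the hypothesis that $X$ be simply-connected is removed.
\end{abstract}

\maketitle

\section{Introduction}
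\label{sec:intro}

Cocategory and homotopy nilpotency both measure how far a space is from being
an $H$-space. The first arises by dualizing Lusternik-Schnirelmann category,
and the second by asking when iterated commutators of loops vanish up to
homotopy. Their comparison goes back to Ganea~\cite{G1}. For Hovey's version
of cocategory~\cite{Hov}, Theriault~\cite[Theorem 1.6]{Th} proved that the
weak cocategory of a simply-connected space is the homotopy nilpotency class
of its loop space. His proof, the only one we know of, rests on a long series
of homotopy decompositions. Here we give a direct one.

Spaces are compactly generated, and spaces, maps and homotopies are pointed.
The space $X$ has the homotopy type of a path-connected $CW$-complex. We write
$A^{k}$ and $A^{(k)}$ for the $k$-fold product and smash product of $A$ with
itself, and $[n]$ for $\{1,\ldots,n\}$. We first recall the two invariants.

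\medskip
\noindent
\textbf{Weak cocategory}.
The wedges $\bigvee_{i\in I}X$ for $I\subseteq[n]$, together with the pinch
maps between them, form an $n$-cube. Hovey's \emph{thin product} is
\[P^{n}(X)=\holim_{I\subsetneq[n]}\ \bigvee_{i\in I}X.\]
It receives a canonical map from the full wedge, giving a homotopy fibration
\[F^{n}(X)\stackrel{f^{n}}{\longrightarrow}\bigvee_{i=1}^{n}X
   \longrightarrow P^{n}(X).\]
Let $\nabla\colon\bigvee_{i=1}^{n}X\to X$ be the fold map.

\begin{definition}
The \emph{weak cocategory} $\wcocat(X)$ is the infimum of those $m\geq 0$ with
$\nabla\circ f^{m+1}\simeq\ast$.
\end{definition}

\noindent
\textbf{Homotopy nilpotency}.
For an $H$-group $G$, let $c_{m}\colon G^{(m+1)}\to G$ be the Samelson product
induced by the commutator $[g_{1},[g_{2},\ldots,[g_{m},g_{m+1}]\ldots]]$, with
$c_{0}$ the identity map. The next definition is that of Berstein and
Ganea~\cite{BG}.

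\begin{definition}
The \emph{homotopy nilpotency class} $\nil(G)$ is the infimum of those
$m\geq 0$ with $c_{m}\simeq\ast$.
\end{definition}

Either invariant may be infinite. We prove the following, which for
simply-connected $X$ is Theriault's theorem.

\begin{theorem}
\label{main}
Let $X$ have the homotopy type of a path-connected $CW$-complex. For each
$n\geq 1$, the composite $\nabla\circ f^{n}\colon F^{n}(X)\to X$ is null
homotopic if and only if $c_{n-1}\colon(\Omega X)^{(n)}\to\Omega X$ is null
homotopic. In particular, $\wcocat(X)=\nil(\Omega X)$.
\end{theorem}

The inequality $\nil(\Omega X)\leq\wcocat(X)$ is the easy one, and our argument
for it is the one in \cite[Theorem 2]{Hov} and \cite[Section 8]{Th}. For the
reverse inequality, Theriault decomposes the loops on polyhedral products and
their duals, describes Porter's fibration in terms of Whitehead products
(see also~\cite{PTV}), and combines the two to write $F^{n}(X)$ as a wedge on
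which $f^{n}$ is a sum of Whitehead products of length at least~$n$.

We do not determine $F^{n}(X)$ or $f^{n}$, and so do not recover those
decompositions. Two weaker facts are enough. The first is that, for $n\geq 2$,
the space $F^{n}(X)$ is a retract of a suspension, which allows us to pass to
loop spaces. The second is that a map from $\Omega(\bigvee_{i=1}^{n}X)$ to
$\Omega X$ is null homotopic as soon as it is null homotopic on each word in
the $n$ copies of $\Omega X$. What is left is an elementary statement about
the lower central series of a discrete group.

Each step has a precedent. The idempotents $e_{j}$ below, the composite of the
maps $1-\Omega e_{j}$, and the use of a suspension to deloop a null homotopy
appear in \cite[Sections 2 and 4]{Th}. The proof of Proposition~\ref{retract}
follows that of the mapping theorem for category~\cite{FH,FL}.
Lemma~\ref{words} is the analogue for free products of a familiar property of
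the James construction~\cite{J}, and the group $L$ in the proof of
Proposition~\ref{thetanull} is modelled on Cohen's groups~\cite{C}.
Lemma~\ref{deletion} is a form of the classical lemma on deleting letters from
a word, usually attributed to Higman (see \cite[Chapter 3]{N}). The analogue
of Theorem~\ref{main} for discrete groups, that Higgins commutators give the
lower central series, is also known (see~\cite{SV}).

Section~\ref{sec:fibre} deals with the fibre $F^{n}(X)$,
Section~\ref{sec:words} with words and commutators, and
Theorem~\ref{main} is proved in Section~\ref{sec:cocat}. No result
of~\cite{Th} is used. The standard facts that we quote are stated where they
are needed.

\section{Idempotents and the fibre $F^{n}(X)$}
\label{sec:fibre}

Let $Y$ be a space with strictly commuting idempotent self-maps
$e_{1},\ldots,e_{n}$. For $S\subseteq[n]$, let $Y_{S}$ be the subspace fixed by
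all $e_{j}$ with $j\in S$. The maps $e_{j}\colon Y_{S}\to Y_{S\cup\{j\}}$ form
an $n$-cube. Let
\[f\colon F\longrightarrow Y\]
be its \emph{total fibre}, that is, the homotopy fibre of
$Y\to\holim_{S\neq\emptyset}Y_{S}$. Recall that total fibres can be computed
one direction at a time: the total fibre of an $n$-cube is the total fibre of
the $(n-1)$-cube formed by the homotopy fibres in the first direction,
compatibly with the maps to the initial vertex
(\cite[Section 1]{Go}, \cite[Section 5.5]{MuV}).

\begin{lemma}
\label{lift}
For any space $Z$:
\begin{enumerate}
\item[(a)] a map $g\colon Z\to F$ is null homotopic if $f\circ g$ is;
\item[(b)] a map $u\colon Z\to Y$ lifts through $f$, up to homotopy, if and
only if $e_{j}\circ u\simeq\ast$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $e_{j}$ factors through the homotopy limit, so $e_{j}\circ f\simeq\ast$.
This gives the ``only if'' in~(b). The rest is proved by induction on $n$,
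starting from $n=0$, where $f$ is the identity map.

Let $p\colon Y'\to Y$ be the homotopy fibre of $e_{1}\colon Y\to Y_{\{1\}}$.
Its points are pairs $(y,\omega)$, with $\omega$ a path in $Y_{\{1\}}$ from
the basepoint to $e_{1}(y)$. For $j\geq 2$ the maps
$e'_{j}(y,\omega)=(e_{j}(y),e_{j}\circ\omega)$ are commuting idempotents on
$Y'$, and their cube is the cube of homotopy fibres in the first direction. So
$f=p\circ f'$, where $f'\colon F\to Y'$ is the total fibre of this
$(n-1)$-cube. In the exact sequence of pointed sets
\[[Z,\Omega Y]\longrightarrow[Z,\Omega Y_{\{1\}}]\longrightarrow[Z,Y']
   \stackrel{p_{\ast}}{\longrightarrow}[Z,Y]\]
the first map is onto, since $e_{1}$ is a retraction. Hence $p_{\ast}$ has
trivial kernel. By induction so does $f'_{\ast}$, proving~(a).

Suppose that $e_{j}\circ u\simeq\ast$ for all $j$. Then $e_{1}\circ u$ is also
null homotopic as a map to the retract $Y_{\{1\}}$, so $u=p\circ u'$ for some
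$u'$. For $j\geq 2$ we have $p\circ e'_{j}\circ u'=e_{j}\circ u\simeq\ast$, and
therefore $e'_{j}\circ u'\simeq\ast$. By induction $u'$ lifts through $f'$,
proving~(b).
\end{proof}

Theorem~\ref{main} depends only on the homotopy type of $X$, so from now on
take $X$ to be the realization of a simplicial set $K$ with one vertex. Let
$W=\bigvee_{i=1}^{n}X$, let $s_{i}\colon X\to W$ include the $i^{th}$ summand,
and let $e_{j}\colon W\to W$ collapse the $j^{th}$ summand and fix the others.
Then $W_{S}=\bigvee_{i\notin S}X$, so for $Y=W$ the total fibre
$f\colon F\to W$ is exactly $f^{n}\colon F^{n}(X)\to W$. The spaces $F$ and
$\Omega F$ have the homotopy type of $CW$-complexes by~\cite{Mi}.

We use the standard description of spaces of category at most one
\cite[Section 2]{G2}: if a path-connected space $B$ of the homotopy type of a
$CW$-complex is the union of two open sets whose inclusions into $B$ are null
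homotopic, then the evaluation map $ev\colon\Sigma\Omega B\to B$ has a right
homotopy inverse.

\begin{proposition}
\label{retract}
If $n\geq 2$ then $ev\colon\Sigma\Omega F\to F$ has a right homotopy inverse.
\end{proposition}

\begin{proof}
As $W$ is path-connected, so is $F$, by Lemma~\ref{lift}~(a) with $Z=S^{0}$.
The subcomplexes $e_{1}(W)$ and $e_{2}(W)$ cover $W$. For $j=1,2$, choose an
open neighbourhood $U_{j}$ of $e_{j}(W)$ that strongly deformation retracts
onto it. The inclusion $\iota_{j}\colon U_{j}\to W$ is homotopic to a map
whose image is fixed by $e_{j}$, so $\iota_{j}\simeq e_{j}\circ\iota_{j}$. The
open sets $V_{j}=f^{-1}(U_{j})$ cover $F$, and
\[f|_{V_{j}}\simeq e_{j}\circ f|_{V_{j}}\simeq\ast.\]
By Lemma~\ref{lift}~(a), both inclusions $V_{j}\to F$ are null homotopic.
\end{proof}

\section{Words and commutators}
\label{sec:words}

Kan's loop group functor $\mathbb{G}$ takes simplicial sets with one vertex to
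simplicial groups. It is a left adjoint, so it sends wedges to degreewise free
products, and there is an equivalence of $H$-groups
$|\mathbb{G}K|\simeq\Omega|K|$ which is natural in $K$ up to homotopy
(\cite{K}, \cite[Chapter V]{GJ}). We may therefore replace $\Omega X$ and
$\Omega W$ by the topological groups
\[G=|\mathbb{G}K|\qquad\mbox{and}\qquad
  H=|\mathbb{G}K\ast\cdots\ast\mathbb{G}K|,\]
where there are $n$ free factors. The loops on $s_{i}$, $e_{j}$ and $\nabla$
become homomorphisms, denoted by the same letters: $s_{i}\colon G\to H$
includes the $i^{th}$ free factor, $e_{j}\colon H\to H$ kills the $j^{th}$ free
factor and fixes the others, and $\nabla\colon H\to G$ is the identity on each
free factor.

For a sequence $I=(i_{1},\ldots,i_{k})$ in $[n]$, define the \emph{word map}
\[\mu_{I}\colon G^{k}\longrightarrow H,\qquad
  \mu_{I}(g_{1},\ldots,g_{k})=s_{i_{1}}(g_{1})\cdots s_{i_{k}}(g_{k}).\]
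Let $q\colon G^{k}\to G^{(k)}$ be the quotient map. By the splitting of a
suspended product of $CW$-complexes \cite[Section 4.I]{Ha}, $\Sigma q$ has a
right homotopy inverse. Since $G\simeq\Omega X$, taking adjoints shows that
\begin{equation}
\label{smash}
\mbox{a map $b\colon G^{(k)}\to G$ is null homotopic if $b\circ q$ is.}
\end{equation}

\begin{lemma}
\label{words}
Let $\phi\colon H\to G$ be a map, not necessarily multiplicative. If
$\phi\circ\mu_{I}\simeq\ast$ for every sequence $I$, then $\phi\simeq\ast$.
\end{lemma}

\begin{proof}
The products of at most $k$ elements of the free factors form a simplicial
subset of $\mathbb{G}K\ast\cdots\ast\mathbb{G}K$. Let $H_{k}$ be its
realization, so that $H$ is the union of the subcomplexes
$\ast=H_{0}\subseteq H_{1}\subseteq\cdots$. An element of a free product of
groups has a unique expression as a reduced word. Applied in each simplicial
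degree, this says that the word maps induce a homeomorphism
\[\bigvee_{I}G^{(k)}\cong H_{k}/H_{k-1},\]
where $I$ runs over the sequences of length $k$ whose adjacent entries are
distinct.

Put $\phi_{0}=\phi$, and suppose that $\phi_{k-1}\colon H\to G$ is homotopic to
$\phi$ and constant on $H_{k-1}$. It induces a map $H_{k}/H_{k-1}\to G$ whose
restriction $b_{I}$ to the summand indexed by $I$ satisfies
\[b_{I}\circ q=\phi_{k-1}\circ\mu_{I}\simeq\phi\circ\mu_{I}\simeq\ast.\]
By~(\ref{smash}) every $b_{I}$ is null homotopic, so $\phi_{k-1}|_{H_{k}}$ is
null homotopic relative to $H_{k-1}$. Extending this homotopy over $H$ deforms
$\phi_{k-1}$, relative to $H_{k-1}$, to a map $\phi_{k}$ that is constant on
$H_{k}$.

Run the $k^{th}$ deformation during the interval $[1-2^{1-k},1-2^{-k}]$, and
take the constant map at time $1$. On $H_{k}$ the result is constant from time
$1-2^{-k}$ onwards. It is therefore continuous on each $H_{k}\times[0,1]$,
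hence on $H\times[0,1]$, and is a null homotopy of $\phi$.
\end{proof}

For a discrete group $L$, let $L=\gamma_{1}L\supseteq\gamma_{2}L\supseteq\cdots$
be the lower central series. Recall that $\gamma_{r}L$ is generated by the
commutators $[x_{1},[x_{2},\ldots,[x_{r-1},x_{r}]\ldots]]$, and that to generate
the abelian group $\gamma_{r}L/\gamma_{r+1}L$ it is enough to take the $x_{t}$
from a generating set of $L$.

\begin{lemma}
\label{deletion}
Let $L$ be a group with commuting endomorphisms $e_{1},\ldots,e_{n}$. Suppose
that $L$ has a generating set, each member of which is fixed by all but at
most one of the $e_{j}$. If $w\in L$ and $e_{j}(w)=1$ for all $j$, then
$w\in\gamma_{n}L$.
\end{lemma}

\begin{proof}
Suppose that $w\in\gamma_{r}L$ with $r<n$. A commutator of $r$ generators is
fixed by at least one $e_{j}$. As the $e_{j}$ commute, the endomorphism
$(1-e_{1})\cdots(1-e_{n})$ of $\gamma_{r}L/\gamma_{r+1}L$ is therefore zero. But
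it fixes the class of $w$, so $w\in\gamma_{r+1}L$. The lemma follows by
induction on $r$.
\end{proof}

\section{Weak cocategory and nilpotence}
\label{sec:cocat}

Define self-maps of the space $H$ by
\[\delta_{j}(h)=h\cdot e_{j}(h)^{-1}\qquad\mbox{and}\qquad
  \theta=\delta_{1}\circ\cdots\circ\delta_{n}.\]
Each $e_{j}$ commutes with each $\delta_{i}$, and $e_{j}\circ\delta_{j}$ is the
constant map. Hence $e_{j}\circ\theta$ is the constant map for all $j$. Note
also that for $v\in[Z,H]$ the identity
\begin{equation}
\label{delta}
\delta_{j}\circ v=v\cdot(e_{j}\circ v)^{-1}
\end{equation}
holds in the group $[Z,H]$.

\begin{proposition}
\label{thetanull}
If $c_{n-1}\colon G^{(n)}\to G$ is null homotopic, then so is
$\nabla\circ\theta\colon H\to G$.
\end{proposition}

\begin{proof}
By Lemma~\ref{words} it suffices to show that
$\nabla\circ\theta\circ\mu_{I}\simeq\ast$ for each $I=(i_{1},\ldots,i_{k})$. Let
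$x_{t}\in[G^{k},H]$ be the class of
$(g_{1},\ldots,g_{k})\mapsto s_{i_{t}}(g_{t})$, and let $L$ be the subgroup
generated by $x_{1},\ldots,x_{k}$. Composition with $e_{j}$ kills $x_{t}$ if
$j=i_{t}$ and fixes it otherwise, so the $e_{j}$ act on $L$ as in
Lemma~\ref{deletion}. The class of $\mu_{I}$ is $x_{1}\cdots x_{k}\in L$, so
by~(\ref{delta}) the class $w$ of $\theta\circ\mu_{I}$ is also in $L$. It is
killed by every $e_{j}$, and hence $w\in\gamma_{n}L$.

As $\nabla$ is a homomorphism, $\nabla\circ w$ lies in $\gamma_{n}[G^{k},G]$.
This group is trivial, since each of its generators
$[y_{1},[y_{2},\ldots,[y_{n-1},y_{n}]\ldots]]$ factors through $c_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $n=1$ the two maps are the identity maps of $X$ and $\Omega X$, and by
Whitehead's Theorem each is null homotopic exactly when $X$ is contractible.
So let $n\geq 2$.

Suppose that $\nabla\circ f\simeq\ast$. Let $v\colon G^{(n)}\to H$ be induced by
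the commutator
\[[s_{1}(g_{1}),[s_{2}(g_{2}),\ldots,[s_{n-1}(g_{n-1}),s_{n}(g_{n})]\ldots]].\]
Every $e_{j}\circ v$ is constant, so by Lemma~\ref{lift}~(b) the adjoint
$\Sigma G^{(n)}\to W$ of $v$ lifts through $f$. Its composite with $\nabla$ is
then null homotopic, and so $c_{n-1}=\nabla\circ v\simeq\ast$.

Now suppose that $c_{n-1}\simeq\ast$. Let $u\colon\Omega F\to H$ be the adjoint
of $f\circ ev\colon\Sigma\Omega F\to W$. For each $j$ we have
$e_{j}\circ f\simeq\ast$, so $e_{j}\circ u\simeq\ast$, and~(\ref{delta}) gives
$\delta_{j}\circ u\simeq u$. Thus $\theta\circ u\simeq u$, and by
Proposition~\ref{thetanull},
\[\nabla\circ u\simeq\nabla\circ\theta\circ u\simeq\ast.\]
Taking adjoints, $\nabla\circ f\circ ev\simeq\ast$. By
Proposition~\ref{retract}, $ev$ has a right homotopy inverse, so
$\nabla\circ f\simeq\ast$.
\end{proof}

\end{document}
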